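# Minimizers with prescribed Hessian determinant: sharp boundary regularity in the plane and partial regularity in all dimensions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Le and Savin [LS] studied the problem of minimizing

$$L(w)=\int_{\partial\Omega}w\,d\sigma-\int_\Omega w\,dA$$

among convex functions with $\det D^2w\ge f$ in $\Omega\subset\mathbb R^n$. Boundary values are understood as radial limits. We fix $0<\alpha<1$ and assume:

- **(H1)** $\Omega$ is bounded and convex, with $C^{1,\alpha}$ boundary.
- **(H2)** $f\in C^\alpha(\overline\Omega)$ and the density $\sigma\in C^\alpha(\partial\Omega)$ are positive.
- **(H3)** $A\ge0$ is a finite measure with bounded density outside a compact subset of $\Omega$. If $n\ge3$, this subset is finite.
- **(H4)** $L(w)>0$ for every convex $w$ that is not affine.

By [LS, Proposition 2.5] there is a minimizer $u$, unique up to affine functions, and $\det D^2u=f$. Let $U$ be the cofactor matrix of $D^2u$ and $\nu$ the outer normal. The Euler–Lagrange system is

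$$\det D^2u=f,\quad U^{ij}v_{ij}=-A\ \text{ in }\Omega,\qquad v=0,\quad U^{\nu\nu}v_\nu=-\sigma\ \text{ on }\partial\Omega.\tag{1.1}$$

**Known results.** The main theorem of [LS] gives $u\in C^{2,\alpha}(\overline\Omega)$ when $n=2$ and $\Omega$ is *uniformly convex of class $C^{2,\alpha}$*. For $n\geq3$, [LS, §6] gives a singular minimizer with smooth data. Donaldson [D] discusses the same obstruction for a related problem in $G_2$ geometry. Mooney's theorem [M] shows that the *interior* singular set is $\mathcal H^{n-1}$-null. I know of no later improvement of the planar theorem, and of no boundary regularity result for $n\ge3$.

**New results.** In the plane we remove uniform convexity and lower the regularity of the domain by a full derivative.

**Theorem A.** *Let $n=2$ and assume (H1)–(H4). Then $u\in C^{2,\alpha}(\overline\Omega)$, and (1.1) holds with $v\in C^{1,\alpha}$ near $\partial\Omega$.*

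*The exponent in (H1) is necessary: if (H1) is assumed only with some exponent $\beta\in(0,\alpha)$ and $u\in C^{2,\alpha}(\overline\Omega)$, then $\partial\Omega\in C^{1,\alpha}$.*

**Theorem B.** *Let $n\ge3$ and assume (H1)–(H4). Then $u$ is Lipschitz on $\overline\Omega$. There is a compact set $\Sigma\subset\overline\Omega$, containing no atom of $A$, such that*

$$\mathcal H^{n-1}(\Sigma)=0,\qquad u\in C^{2,\alpha}_{\rm loc}(\overline\Omega\setminus\Sigma).$$

*Near each point of $\partial\Omega\setminus\Sigma$, (1.1) holds with $v\in C^{1,\alpha}$. If $\partial\Omega,f,\sigma$ are smooth and $A$ is smooth near $\partial\Omega$, then $u\in C^\infty(\overline\Omega\setminus\Sigma)$.*

The opening question of [LS] asks whether the nonnegative solution of $\det D^2u=1$ with least boundary integral is smooth up to the boundary. This is the case $f=\sigma=1$, $A=|\partial\Omega|\delta_{x_0}$, where $x_0$ is the barycenter of $\partial\Omega$. Theorem B gives smoothness on a relatively open subset of $\partial\Omega$ of full measure, for every smooth convex domain in every dimension. I do not decide whether $\Sigma$ is empty for these particular data. For general data it need not be, by the example in [LS].

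The planar proof uses isothermal coordinates for $D^2u$, an idea going back to Lewy and Heinz, and the Jacobian argument of Radó–Kneser–Choquet. The latter was recently applied to planar optimal transport in [RS]. The proof of Theorem B follows the general scheme of [DF], combining Alexandrov's theorem with an $\varepsilon$-regularity theorem. Its main new ingredients are Lemmas 4.2, 5.3 and 7.1.

## 2. Tools and smooth approximation

Write $x=(x',x_n)$ and $d=\operatorname{dist}(\cdot,\partial\Omega)$. Balls in $\mathbb R^{n-1}$ are denoted $B'_r$. A *shear* is a map $x\mapsto x+x_n\xi$ with $\xi\perp e_n$. Besides standard linear theory [GT] and the basic theory of Alexandrov solutions, we use the following facts.

**(T1)** Let $R\subset\Omega$ be the set of points at which some supporting plane touches $u$ at that point only. By Caffarelli [C], $R$ is open and $u\in C^{2,\alpha}_{\rm loc}(R)$. Solutions converging locally uniformly to $u$, with right sides bounded in $C^\alpha$ and away from zero, are eventually bounded in $C^{2,\alpha}$ on compact subsets of $R$. The same holds for any solution in place of $u$. We have $R=\Omega$ if $n=2$, and $\mathcal H^{n-1}(\Omega\setminus R)=0$ in general [M].

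**(T2)** If $\det D^2w\ge c$ on a convex set $S$, then $|S|\le C(\operatorname{osc}_Sw)^{n/2}$.

**(T3)** Let $D$ be bounded and convex, and let $\mathcal L=a^{ij}\partial_{ij}$ be elliptic with $\det a\ge c$. For each $x\in D$ there is $\Psi\ge0$ with

$$\mathcal L\Psi\le-1,\qquad \Psi(x)\le C\operatorname{dist}(x,\partial D)^{1/n}.$$

Indeed, take $\Psi=Cx_n^{1/n}(C-|x'|^2)$ in coordinates at the nearest boundary point. If also $\partial_ia^{ij}=0$, the ABP estimate, John's lemma and duality give

$$\|g\|_{L^{n/(n-1)}}\le C|D|^{1/n}\|\mathcal Lg\|_{L^1}\quad\text{when }g|_{\partial D}=0.$$

**(T4)** (Savin [S, Theorems 3.1 and 7.1].) Let $D$ be convex with $B_\rho(\rho e_n)\subset D\subset B_{1/\rho}^+$. Let $w\in C(\overline D)$ be convex, with $\rho\le\det D^2w\le1/\rho$ and $w\ge0=w(0)$. Suppose that no $\varepsilon x_n$ with $\varepsilon>0$ supports $w$, and that $\rho|x|^2\le w\le|x|^2/\rho$ on $\partial D$. Then for small $h$ there are shears $S_h$ with

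$$\overline D\cap\sqrt h\,S_hB_c\subset\{w<h\}\subset\sqrt h\,S_hB_C,\qquad |S_h-S_{h'}|\le C(1+|\log(h/h')|).$$

If moreover $\det D^2w=1$, and in $B_\rho$ the boundary is $\{x_n=0\}$ with $w=|x'|^2/2$ on it, then $|w-p|\le C|x|^{5/2}$ in $B_c^+$. Here $p$ is a quadratic form with $|D^2p|\le C$ and $\det D^2p=1$. The constants depend only on $n$ and $\rho$.

### Approximation

Normalize so that $0\in\Omega$ and $u\ge0=u(0)$. Choose smooth uniformly convex domains with $\overline\Omega\subset\Omega_k\subset(1+1/k)\Omega$. Choose radial mollifiers $\rho_k$ of radius less than $\operatorname{dist}(\Omega,\partial\Omega_k)$. Extend $f$ as a positive $C^\alpha$ function, and put

$$f_k=f*\rho_k,\qquad A_k=A*\rho_k,\qquad d_k=\operatorname{dist}(\cdot,\partial\Omega_k).$$

Given a convex solution $u_k\in C^4(\overline\Omega_k)$ of $\det D^2u_k=f_k$, put $\mathcal L_k=U_k^{ij}\partial_{ij}$ and define

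$$\mathcal L_kv_k=-A_k,\qquad v_k|_{\partial\Omega_k}=0,\qquad \sigma_k=-U_k^{\nu\nu}\partial_\nu v_k\;\mathcal H^{n-1}\lfloor\partial\Omega_k.$$

Then $v_k\geq 0$ and $\sigma_k\ge0$. Since $U_k$ is divergence free,

$$\int\varphi\,d\sigma_k-\int\varphi A_k=\int v_k\,\mathcal L_k\varphi.\tag{2.1}$$

By mollification, this holds for all differences $\varphi$ of Lipschitz convex functions.

**Lemma 2.1.** *One can choose $u_k$ and $s_k\to1$, with $s_k\overline\Omega_k\subset\Omega$, so that*

$$\|u_k-u(s_k\,\cdot)\|_{L^\infty(\Omega_k)}\to0,\qquad\sigma_k\rightharpoonup\sigma.$$

*Proof.* Sweep $\sigma*\rho_k$ onto $\partial\Omega_k$ by ordinary harmonic measure, obtaining $\tau_k$. Boundary barriers are uniform on convex domains, so $\tau_k\rightharpoonup\sigma$. Put $L_k(w)=\int w\,d\tau_k-\int wA_k$. Convex functions are subharmonic, so they satisfy $L_k(w)\ge L(w*\rho_k)$.

Fix a large integer $m$. For $\phi\in H^m(\partial\Omega_k)$, let $w_\phi$ solve $\det D^2w_\phi=f_k$ with boundary values $\phi$. By [CNS] and the implicit function theorem, $w_\phi\in C^4(\overline\Omega_k)$ depends differentiably on $\phi$. By concavity of $\det^{1/n}$, the function $(1+o(1))\,w_\phi*\rho_k$ is a competitor for $u$. Hence

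$$\inf_\phi L_k(w_\phi)\ge L(u)-o(1).$$

We have $L(u(s\,\cdot))\to L(u)$ as $s\uparrow1$. Let $s_k\to1$ slowly, and take smooth $\phi_k^0$ within $1/k$ of $u(s_k\,\cdot)$ on $\partial\Omega_k$. The comparison principle gives $\|w_{\phi_k^0}-u(s_k\,\cdot)\|_\infty\to0$, and so $L_k(w_{\phi_k^0})\to L(u)$.

Choose $\varepsilon_k>0$ so small that $\varepsilon_k\|\phi_k^0\|_{H^m}^2\to0$ and $\varepsilon_k\|\zeta\|_{H^m(\partial\Omega_k)}^2\to0$ for every $\zeta\in C^\infty(\mathbb R^n)$. By the direct method, let $\phi_k$ minimize

$$L_k(w_\phi)+\|\phi-\phi_k^0\|_\infty^2+\varepsilon_k\|\phi\|_{H^m}^2,$$

and set $u_k=w_{\phi_k}$. Both penalty terms tend to zero, which gives the first assertion.

Now vary $\phi_k$ in the directions $\pm\zeta$. The derivative of $w_\phi$ is $\mathcal L_k$-harmonic, so (2.1) gives

$$\Big|\int\zeta\,d(\tau_k-\sigma_k)\Big|\le2\|\phi_k-\phi_k^0\|_\infty\|\zeta\|_\infty+2\varepsilon_k\|\phi_k\|_{H^m}\|\zeta\|_{H^m}\to0.\qquad\square$$

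Fix $\chi_i\in C_c(R)$ with $0\le\chi_i\uparrow1_R$. For $\chi\in\{1,\chi_1,\chi_2,\dots\}$, define $v_k^\chi$ and $\sigma_k^\chi$ as above, with $\chi A_k$ in place of $A_k$. By (T3), along a subsequence, $v_k^\chi\rightharpoonup v^\chi$ in $L^{n/(n-1)}$ and $\sigma_k^\chi\rightharpoonup\sigma^\chi\le\sigma$. The mass of $\sigma^\chi$ is $\int\chi\,dA$. We write $v=v^1$.

**Lemma 2.2.** *For every convex $w\le u$ on $\Omega$,*

$$\int(u-w)\,d\sigma^\chi\le\int(u-w)\chi\,dA+n\int_{\{w<u\}}v^\chi f.\tag{2.2}$$

*Proof.* Let $L^\chi$ be the functional with data $(\sigma^\chi,\chi A)$. Since $u$ increases along rays, $\liminf\int u_k\,d\sigma_k^\chi\ge\int u\,d\sigma^\chi$. Since $u\in L^1(\Omega)$ and $A_k$ is bounded near the boundary, $\int u_k\chi A_k\to\int u\chi\,dA$. So (2.1) with $\varphi=u_k$ gives $L^\chi(u)\le n\int v^\chi f$.

Next apply (2.1) to $\varphi=w(s\,\cdot)$ with $s<1$. We have $\mathcal L_k\varphi\ge nf_k^{1-1/n}(\det D^2\varphi)^{1/n}$, where the Hessian on the right is the pointwise a.e. one. Let $k\to\infty$ and then $s\to1$. Fatou's lemma gives

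$$L^\chi(w)\ge n\int v^\chi f^{1-1/n}(\det D^2w)^{1/n}\ge n\int_{\{w=u\}}v^\chi f.$$

Subtracting the two inequalities proves (2.2). $\square$

## 3. Regularity in the plane

Let $n=2$. We prove the first part of Theorem A. The converse then follows from Proposition 6.1.

**Step 1: isothermal coordinates.** Let $Z_k:(\overline\Omega_k,D^2u_k)\to\overline{\mathbb D}$ be an orientation-preserving conformal diffeomorphism onto the unit disc, with $Z_k(0)=0$. Put $X_k=Z_k^{-1}$ and $a_k=\sqrt{f_k\circ X_k}$. The Dirichlet form of $\mathcal L_k$ becomes that of $\operatorname{div}(a_k\nabla)$. Therefore

$$\operatorname{div}(a_k\nabla X_k)=0,\qquad\operatorname{div}(f_k^{-1/2}U_k\nabla Z_k)=0.$$

By the De Giorgi and Schauder estimates and (T1), along a subsequence $X_k\to X$ and $Z_k\to Z$ in $C^1_{\rm loc}$. Convexity and the strong maximum principle give $X(\mathbb D)\subset\Omega$ and $Z(\Omega)\subset\mathbb D$. So $X$ and $Z$ are mutually inverse diffeomorphisms, and

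$$D^2u=\sqrt f\;(\nabla Z)^t\nabla Z/\det\nabla Z.\tag{3.1}$$

Let $a=\sqrt{f\circ X}$ and $\mu=Z_\#A$. Let $\omega^\zeta$ and $G$ be the elliptic measure and Green function of $\operatorname{div}(a\nabla)$ in $\mathbb D$.

By (2.1), $(Z_k)_\#\sigma_k$ is obtained by sweeping $(Z_k)_\#A_k$ onto the circle with the operator $\operatorname{div}(a_k\nabla)$. Solutions with fixed continuous boundary data converge uniformly as $k\to\infty$. Hence

$$(Z_k)_\#\sigma_k\rightharpoonup m:=\int\omega^\zeta\,d\mu(\zeta).$$

Elliptic measure has no atoms, so neither has $m$. Since $\sigma_k\rightharpoonup\sigma$ and $\sigma$ has full support, the boundary homeomorphisms $X_k|_{\partial\mathbb D}$ are equicontinuous. Consequently $X_k\to X$ uniformly on $\overline{\mathbb D}$, and

$$X(e^{it})=\Gamma\big(m([0,t])\big).\tag{3.2}$$

Here $\Gamma\in C^{1,\alpha}$ parametrizes $\partial\Omega$ by $\sigma$-length. In particular, $a\in C(\overline{\mathbb D})$.

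**Step 2: regularity of $X$.** For $\zeta_0\in\partial\mathbb D$, let $D_r=\mathbb D\cap B_r(\zeta_0)$ and $I_r=\partial\mathbb D\cap B_r(\zeta_0)$. Put

$$M(r)=\sup_{\zeta_0}m(I_r),\qquad O(r)=\sup_{\zeta_0}\operatorname{osc}_{D_r}X.$$

Fix $\gamma<1$. Since $a$ is continuous, the boundary $W^{1,p}$ estimates show that a solution $g$ in $D_r$ vanishing on $I_r$ satisfies $\sup_{D_{\theta r}}|g|\le C\theta^\gamma\sup_{D_r}|g|$. Together with (3.2), this gives

$$O(\theta r)\le C\theta^\gamma O(r)+CM(r).$$

For $\zeta\notin D_r$ and $\rho\le r/8$, the Carleson and Green function estimates of [CFMS] say that $\omega^\zeta(I_\rho)$ is comparable to $\sup_{D_\rho}G(\zeta,\cdot)$. Hence $\omega^\zeta(I_{\theta r})\le C\theta^\gamma\omega^\zeta(I_r)$. Also $\mu(D_r)=A(X(D_r))\le CO(r)^2$ for small $r$. Therefore

$$M(\theta r)\le C\theta^\gamma M(r)+CO(r)^2.$$

Once $O(r)\le\theta^2$, the function $\Phi=M+\theta O$ satisfies $\Phi(\theta r)\le C\theta^\gamma\Phi(r)$. Iterating with small $\theta$ and using interior estimates, we find for every $\gamma<1$ that

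$$X\in C^\gamma(\overline{\mathbb D}),\qquad|\nabla X|\le C(1-|\zeta|)^{\gamma-1}.$$

Near the circle, the density $A(X)\det\nabla X$ of $\mu$ thus lies in every $L^p$ with $p<\infty$. So the Green potential $V$ of $\mu$ is $C^{1,\alpha/2}$ there, and $dm=-aV_r\,dt$. By (3.2) and the Schauder estimates, $X\in C^{1,\alpha/2}(\overline{\mathbb D})$. Now $a\in C^\alpha$, and $\mu$ is bounded near the circle. Repeating the argument gives $V,X\in C^{1,\alpha}$ up to the circle.

**Step 3: the Jacobian.** Hopf's lemma holds for divergence form equations with Hölder coefficients [FG]. It gives $V_r<0$ on the circle. By (3.2), $X$ is then injective on the circle, and $X_t$ is a nonzero tangent vector to $\partial\Omega$.

By convexity, the solution $\nu(X(\zeta_0))\cdot X$ attains its maximum at $\zeta_0$. Hopf's lemma gives $\nu\cdot X_r>0$ there. Thus $\det\nabla X\ne0$ on $\overline{\mathbb D}$, and $Z\in C^{1,\alpha}(\overline\Omega)$.

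By (3.1), $u\in C^{2,\alpha}(\overline\Omega)$. Since $X_\#m=\sigma$, the function $V\circ Z$ solves (1.1). $\square$

## 4. Atoms and the Lipschitz bound

In Sections 4, 5 and 7 we assume $n\ge3$.

**Lemma 4.1.** *Every atom of $A$ lies in $R$.*

*Proof.* Suppose $x_0\notin R$ is an atom of mass $m$. Subtract a supporting plane at $x_0$ from $u$ and from all $u_k$. Then $u\ge0$ vanishes on a compact segment $I\subset\Omega$, with direction $e$ and midpoint $\bar x$.

By (T2), $\{u=0\}$ lies in a hyperplane through $x_0$. Hence $\sigma(\{u\le2h\})\to0$ as $h\to0$. Fix a small $h$, take $k$ large depending on $h$, and put $S_h=\{u_k<h\}$. Then $|S_h|\le Ch^{n/2}$ and $\sigma_k(\{u_k\le h\})\le m/4$. The constants below are independent of $h$.

Solve $\mathcal L_kg=-m\rho_k(\cdot-x_0)$ in $S_h$ with zero boundary values. Then $0\le g\le v_k$. The boundary flux of $g$ has mass $m$, and it is at most $\sigma_k$ where $u_k<h$. Testing with $u_k$ gives $n\int gf_k\ge mh/2$. By (T3), $\|g\|_{L^{n/(n-1)}}\le Ch^{1/2}$. Hölder's inequality now yields

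$$|S_h\cap\{v_k\ge ch^{1-n/2}\}|\ge ch^{n/2}.\tag{4.1}$$

Let $S'=(1-\varepsilon)S_h+\varepsilon\bar x$. Since $S'+\varepsilon(I-\bar x)\subset S_h$, we have $|\partial_eu_k|\le Ch/\varepsilon$ on $S'$. The projection of $S_h$ along $e$ has area at most $n|S_h|/|I|$. Integrating along lines gives $\int_{S'}\partial_{ee}u_k\le Ch|S_h|/\varepsilon$. So, outside a subset of $S_h$ of measure $C\varepsilon h^{n/2}$,

$$\operatorname{tr}U_k\ge f_k/\partial_{ee}u_k\ge c\varepsilon^2/h.$$

Also $|S_{\varepsilon h}|\le C(\varepsilon h)^{n/2}$. For a fixed small $\varepsilon$, (4.1) therefore gives

$$\int_{S_h\setminus S_{\varepsilon h}}v_k\operatorname{tr}U_k\ge c.$$

Summing over $h=\varepsilon^jh_0$ shows that $\int v_k\operatorname{tr}U_k\to\infty$ as $k\to\infty$. This contradicts (2.1) with $\varphi=|x|^2$. $\square$

Consider the $\mathcal L_k$-potential of a nonnegative source of bounded mass, supported in a fixed compact subset of an open set $V\Subset R$. By (T1) and (T3) it is uniformly bounded on $\partial V$. Since $d_k$ is concave, the potential is at most $Cd_k$ outside $V$. Applying the barrier in (T3) to the bounded part of $A$, we obtain

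$$v\le Cd^{1/n}\ \text{ near }\partial\Omega,\qquad v^{\chi_i}\le Cd\ \text{ outside }V\ \text{ if }\operatorname{supp}\chi_i\subset V\Subset R.\tag{4.2}$$

We estimate gradients by evaluating supporting planes at an exterior point. Let $W$ be open and convex, $D=\Omega\cap W$, and $y\in W\setminus\overline\Omega$. For $x\in D$ put

$$\Theta(x)=\min\{l(y):l\text{ supports }u\text{ at }x\},\qquad E_t=\{x\in D:\Theta(x)>t\}.$$

Let $z(x)$ be the point where $[y,x]$ meets $\partial\Omega$, and let $\lambda(x)=|x-y|/|z(x)-y|$.

**Lemma 4.2.** *Given $N\ge1$ and $s_0\in(0,1]$, there is $\kappa=\kappa(n,N,s_0)>0$ with the following property. Suppose that $\operatorname{diam}(D\cup\{y\})$, $\|u\|_{L^1(D)}$, $\sup_Df$ and $\sup_{\partial\Omega\cap W}\sigma^{-1}$ are at most $N$. Suppose that on $E_{t_0}$,*

$$\operatorname{dist}(\cdot,\partial W)\ge1/N,\quad\lambda\le N,\quad A\le N,\quad v\le Nd^{1/n},\quad(z(x)-x)\cdot\nu(z(x))\le\kappa.$$

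*Then $E_{t_0+s_0}=\emptyset$.*

*Proof.* For $t\ge t_0$, let $w_t$ be the supremum of the affine functions $l$ with $l\le u$ in $D$ and $l(y)\le t$. Then $\{w_t<u\}=E_t$ in $D$, so $E_t$ is open. Extending $w_t$ by $u$ gives a convex function on $\Omega$.

Let $x\in D$ and $z=y+(x-y)/\lambda\in\overline D$, with $\lambda\ge1$. Bound $u(z)$ below by a supporting plane at $x$, and bound $w_t(z)$ above by its definition. This gives

$$(u-w_t)(z)\ge\lambda^{-1}(u-w_t)(x)+(1-\lambda^{-1})(\Theta(x)-t).\tag{4.3}$$

Use the coordinates $x=y+\lambda(z-y)$ with $z=z(x)$. In them,

$$dx=\lambda^{n-1}\,(y-z)\cdot\nu(z)\,d\lambda\,d\mathcal H^{n-1}(z),$$

and $(\lambda-1)(y-z)\cdot\nu(z)\le\kappa$ on $E_{t_0}$. With (4.3) we obtain

$$|E_{t_0}|\le C\kappa,\qquad\int(u-w_t)\,dA\le C\kappa\int(u-w_t)\,d\sigma,\qquad s|E_{t+s}|\le C\int(u-w_t)\,d\sigma.$$

For small $\kappa$, (2.2) therefore implies

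$$s|E_{t+s}|\le C|E_t|\sup_{E_t}d^{1/n}.\tag{4.4}$$

Next let $x\in E_{t+s}$ with $0<s\le1$, and put $\theta=c\,d(x)$. The $L^1$ bound makes $u$ Lipschitz with constant $Cd(x)^{-n-1}$ on the ball about $x$ of radius $\frac12\min(d(x),1/N)$. The function

$$\xi\mapsto u((1-\theta)\xi+\theta y)-(1-\theta)u(\xi)-\theta t$$

is at least $\theta s$ at $x$. Hence it is positive for $|\xi-x|<cs\,d(x)^{n+2}$. Wherever it is positive, $(1-\theta)\xi+\theta y\in E_t$. Thus $|E_t|\ge c(s\,d(x)^{n+2})^n$.

Combining this with (4.4) at level $t+s$ gives

$$|E_{t+2s}|\le Cs^{-2}|E_t|^{1+1/(n^2(n+2))}.$$

Since $|E_{t_0}|\le C\kappa$, De Giorgi's iteration gives $|E_{t_0+s_0}|=0$ for small $\kappa$. This set is open, so it is empty. $\square$

**Corollary 4.3.** *The minimizer $u$ is Lipschitz on $\overline\Omega$.*

*Proof.* Take $W=\mathbb R^n$ and any $y\notin\overline\Omega$. As $t\to\infty$, the sets $E_t$ approach $\partial\Omega$. By (4.3), $(z(x),x]\subset E_t$ whenever $x\in E_t$. Limits of such segments lie in $\partial\Omega$ and are therefore tangent to it. Hence $\sup_{E_t}(z(x)-x)\cdot\nu(z(x))\to0$.

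By (4.2) and Lemma 4.2, $\Theta$ is bounded above. Apply this at the vertices of a simplex containing $\overline\Omega$ in its interior. The supremum of the tangent planes of $u$ is then a finite convex extension of $u$ to the simplex. $\square$

Extend $u$ as a Lipschitz convex function on $\mathbb R^n$. Lemma 2.1 now gives $\|u_k-u\|_{L^\infty(\Omega_k)}\to0$.

## 5. Improvement of flatness

### Rescaling

A *rescaling* is a substitution $x=z+T\tilde x$, $\tilde u=(u-l)/h$, $\tilde v=v/b$, with $l$ affine and $h,b>0$. It is also applied to $u_k$ and $v_k$. The function $f$ is multiplied by $h^{-n}(\det T)^2$. The measures $\sigma,A,\sigma_k,A_k$ are transported and multiplied by $h^{1-n}|\det T|/b$.

We call the resulting collection a *configuration*. The relations (2.1), (2.2) and all the convergences above persist. If $T=rS$, $\det S=1$, $h=r^2$ and $b=ra$, then at corresponding points

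$$\tilde f=f,\qquad\tilde A=\frac{rA}a,\qquad\tilde\sigma=\frac{\sigma}{a|S^t\nu|},\qquad\tilde\nu=\frac{S^t\nu}{|S^t\nu|}.\tag{5.1}$$

For a sequence $g=(g_k)$, such as $(u_k)$, $(v_k)$ or $(A_k)$, write

$$\|g\|_{B_\rho}=\limsup_{k\to\infty}\ \sup_{\Omega_k\cap B_\rho}|g_k|.$$

Put $Q=|x|^2/2$ and $\mathcal D=[\nu]_\alpha+[f]_\alpha+[\sigma]_\alpha+\|A\|_{B_1}$, with seminorms taken in $B_1$. A configuration is **$\eta$-close** if

$$0\in\partial\Omega,\quad\nu(0)=-e_n,\quad f(0)=\sigma(0)=1,\quad\mathcal D\le\eta,\quad\|u-Q\|_{B_1}\le\eta.$$

It is **$\eta$-flat** if in addition, with $\delta=\eta^{4n}$,

$$|\nabla u|\le2\ \text{ in }\Omega\cap B_1,\qquad\|v-x_n\|_{B_1}\le\delta,\qquad\mathcal D\le\delta^2.$$

In this section $\eta$ is small, $k$ is large depending on the configuration, and constants depend only on $n$ and $\alpha$ unless indicated.

In an $\eta$-close configuration, $\partial\Omega\cap B_1$ is a graph lying in $\{0\le x_n\le\mathcal D\}$. If $l$ supports $w\in\{u,u_k\}$ at $x\in B_1$, evaluation at the midpoint of $[x,y]$ gives

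$$w(y)-l(y)\ge\tfrac14|x-y|^2-8\eta\tag{5.2}$$

for all $y\in B_1$ in the domain.

### Preliminary estimates

**Lemma 5.1.** *Let $\rho<1$.*

*(a) In an $\eta$-close configuration with $\eta\le\eta(\rho)$, every $C^2$ function $g$ satisfies, in $\Omega_k\cap B_\rho$,*

$$|g|\le\sup_{\partial\Omega_k\cap B_1}|g|+C_\rho\,d_k^{1/n}\sup_{\Omega_k\cap B_1}(|g|+|\mathcal L_kg|).$$

*(b) Consider $\eta_j$-close configurations with $\eta_j\to0$. In each, let $(g_k)$ be a weakly convergent sequence with $\|g\|_{B_1}\le C$. Suppose that for large $k$, both $|\mathcal L_kg_k|$ and the boundary values $|g_k|$ are at most $\varepsilon_j\to0$ in $B_1$. Then, along a subsequence in $j$, $\|g-g_\infty\|_{B_\rho}\to0$, where $g_\infty$ is harmonic and odd in $x_n$.*

*Proof.* For (a) at a point $x$, use as barrier the boundary supremum plus a multiple of $u_k-l+C\Psi$. Here $l$ is tangent to $u_k$ at $x$, and $\Psi$ comes from (T3). By (5.2), $u_k-l\ge c_\rho$ on $\partial B_1$.

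For (b), (T1) shows that the coefficients tend to the identity on compact subsets of $B_1^+$. Interior $W^{2,p}$ estimates give compactness there, and (a) controls the remaining layer. Finally, reflect the limit. $\square$

**Lemma 5.2.** *For each $\theta\in(0,1)$ there is $\eta>0$ with the following property. Suppose a configuration is $\eta$-close, $\|v\|_{B_1}\le2$, and $|\nabla u|\le K$ in $\Omega\cap B_1$ with $K\ge1$. Then $|\nabla u-x|\le\theta K$ a.e. in $\Omega\cap B_{1/4}$.*

*Proof.* Put $c_1=10^{-3}$, $\tau=c_1\theta/K$ and $s=c_1\theta^2/6$, and take $\eta\le s/4$. Let $l_x$ be the tangent plane at a point of differentiability $x\in\Omega\cap B_{1/4}$. It suffices to prove

$$l_x(y)\le Q(y)+2s\qquad\text{whenever }|y-x|=\tau,$$

because this gives $|\nabla u(x)-x|\le\tau/2+3s/\tau\le\theta K$.

For $y\in\overline\Omega$ the inequality is clear. Otherwise we apply Lemma 4.2 with $W=B_1$, $t_0=Q(y)+s$ and $s_0=s$.

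Let $l$ support $u$ at a point $\xi\in E_{t_0}$. Then $l(x)\ge l(y)-K\tau\ge u(x)-3c_1$, so (5.2) gives $\xi\in B_{1/2}$. In that ball, $v\le Cd^{1/n}$ by Lemma 5.1(a). With $z=z(\xi)$, convexity of $Q$ gives

$$Q(z)+\eta\ge l(z)\ge Q(z)-\eta+(1-1/\lambda(\xi))\,s.$$

Thus $\lambda(\xi)\le2$ and $|z-\xi|\le2\eta/s$. Lemma 4.2 therefore applies for small $\eta$, independently of $K$. $\square$

We next construct test functions. Put

$$W=B'_{3/4}\times(-\tfrac12,\tfrac12),\qquad W_0=B'_{1/2}\times(-\tfrac14,\tfrac14),\qquad c_0=10^{-3}.$$

In an $\eta$-close configuration, let $\xi\in C_c(W_0)$ with $|\xi|\le c_0$. On $\Omega_k\cap W$ define

$$\varphi_k=\sup\{l\text{ affine}:\ l\le u_k+\xi\text{ in }\Omega_k\cap W,\ |\nabla l|\le k+\operatorname{Lip}u_k\}-u_k.$$

Then $-c_0\le\varphi_k\le\xi$. By (5.2), $\varphi_k$ vanishes at distance at least $1/8$ from $W_0$, and we extend it by zero. The function $u_k+\varphi_k$ is convex and Lipschitz. Hence, by (2.1),

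$$\mathcal L_k\varphi_k\ge-nf_k,\qquad\int\xi\,d\sigma_k\ge\int v_k\mathcal L_k\varphi_k-C\sup_{B_1}A_k.\tag{5.3}$$

**Lemma 5.3 (an approximate equation on the boundary).** *In an $\eta$-flat configuration, put $t=2\delta$ and $\phi=u(\cdot,t)$. There is a convex solution of $\det D^2\psi_0=1$ in $B'_{1/4}$ with $|\phi-\psi_0|\le C\eta^2$ in $B'_{1/5}$.*

*Proof.* Write $\mu_\phi$ for the Monge–Ampère measure in $\mathbb R^{n-1}$. Let $\tilde\phi$ be convex on $B'_{3/4}$, with $\tilde\phi-\phi$ supported in $B'_{1/2}$ and bounded by $c_0$. We claim that

$$\int(\tilde\phi-\phi)\,(d\mu_{\tilde\phi}-dx')\le C\delta.\tag{5.4}$$

Take $\xi=(\tilde\phi-\phi)(x')\zeta(x_n)$, where $\zeta$ is a fixed cutoff equal to $1$ near $0$. The function $\tilde\phi$ is $2$-Lipschitz, and $u+\xi\ge\tilde\phi(x')-C|x_n-t|$. So if $l'$ supports $\tilde\phi$, then $l'(x')-C(x_n+2t)$ is admissible in the definition of $\varphi_k$. It follows that

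$$\varphi_k(\cdot,t)\ge\tilde\phi-\phi-C\delta.$$

In $\Omega_k\cap B_1$ we have $0\le v_k-(x_n-t)^+\le4\delta$. Using $\mathcal L_k\varphi_k\ge-C$ and then integrating by parts,

$$\int v_k\mathcal L_k\varphi_k\ge\int(x_n-t)^+\mathcal L_k\varphi_k-C\delta=\int_{\{x_n=t\}}\varphi_k\det D^2_{x'}u_k\,dx'-C\delta.$$

The measures $\det D^2_{x'}u_k(\cdot,t)\,dx'$ converge to $\mu_\phi$ and have bounded mass on $B'_{5/8}$. So (5.3) gives

$$\int(\tilde\phi-\phi)\,dx'\ge\int(\tilde\phi-\phi)\,d\mu_\phi-C\delta.$$

Finally, $\int(\tilde\phi-\phi)(d\mu_\phi-d\mu_{\tilde\phi})\ge0$, by mollification and integration by parts along the segment from $\phi$ to $\tilde\phi$. This proves (5.4).

For $|s|\le\eta$, let $\psi_s$ solve $\det D^2\psi_s=(1+s)^{n-1}$ in $B'_{1/4}$ with boundary values $\phi$. By comparison, $|\psi_s-\psi_0|\le C|s|$ and $|\psi_s-\phi|\le C\eta$. We fix $s=\sqrt\delta$ and use (5.4) twice.

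First take $\tilde\phi=\max(\phi,\psi_s)$, extended by $\phi$. Then $\mu_{\tilde\phi}\ge(1+s)\,dx'$ on $\{\tilde\phi>\phi\}$. Hence $s\int(\psi_s-\phi)^+\le C\delta$.

Second, extend $\min(\phi,\psi_{-s})$ by $\phi$, and let $\tilde\phi$ be its convex envelope on $B'_{3/4}$. By (5.2), $\tilde\phi=\phi$ outside $B'_{3/8}$. On $\{\tilde\phi<\phi\}$, the measure $\mu_{\tilde\phi}$ is carried by the contact set with $\psi_{-s}$, so it is at most $(1-s)\,dx'$. Hence $s\int(\phi-\psi_{-s})^+\le C\delta$.

Thus $\|\phi-\psi_0\|_{L^1}\le C\sqrt\delta$. Interior Lipschitz bounds in dimension $n-1$ give $|\phi-\psi_0|\le C\delta^{1/(2n)}=C\eta^2$ in $B'_{1/5}$. $\square$

### The iteration

**Proposition 5.4.** *There are $r,\eta_0>0$ such that every $\eta$-flat configuration with $\eta\le\eta_0$ has an $\eta/2$-flat rescaling of the form (5.1), centered at $0$, with $|S-I|+|a-1|\le C\eta$.*

*Proof.* We fix $r$ at the end. It suffices to prove the conclusion along a subsequence of any sequence of $\eta$-flat configurations with $\eta\to0$.

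*Improvement for $u$.* By (T1), the functions $\psi_0$ of Lemma 5.3 are uniformly smooth in the interior. The Schauder estimates then show that $(\psi_0-|x'|^2/2)/\eta$ subconverges to a harmonic function $H(x')$. So $w=(u-Q)/\eta$ satisfies $w(\cdot,t)\to H$ uniformly on $B'_{1/6}$. Similarly, since $(f-1)/\eta\to0$, $w$ subconverges locally in $B_1^+$ to a harmonic function $w_\infty$.

For $y'\in B'_{1/7}$ put

$$\Pi=|x'-y'|^2+(n+1)x_n-nx_n^2,\qquad\text{so that }\Delta\Pi=-2.$$

Given $\varepsilon>0$, take $M$ large. For small $\eta$, the functions $Q+\eta\big(H(y')\pm(\varepsilon+M\Pi)\big)$ are upper and lower Monge–Ampère barriers for $u$ in $B_{1/6}\cap\{x_n>t\}$. Across the layer $\{x_n\le t\}$, the function $w$ changes by at most $Ct/\eta\to0$.

Hence $w\to w_\infty$ uniformly on $\Omega\cap B_{1/7}$, and $w_\infty=H$ on $\{x_n=0\}$. Odd reflection of $w_\infty-H$ extends $w_\infty$ harmonically to $B_{1/7}$, with $|w_\infty|\le3$. Its quadratic Taylor polynomial $q$ satisfies

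$$\Delta q=\Delta_{x'}q=0,\qquad\|u-Q-\eta q\|_{B_{2r}}\le(Cr^3+o(1))\,\eta.$$

*Improvement for $v$.* Apply Lemma 5.1(b) to $(v_k-x_n)/\delta$. It gives $a_0=1+O(\delta)$ with

$$\|v-a_0x_n\|_{B_{2r}}\le(Cr^2+o(1))\,\delta.$$

*Renormalization.* The matrix $I+\eta D^2q$ and its tangential block both have determinant $1+O(\eta^2)$. Change it by $O(\eta^2)$ to a symmetric matrix $P$ with $\det P=1$ whose tangential block has determinant $1/a_0$.

Write $P^{-1}=SS^t$, with $S$ upper triangular and $|S-I|\le C\eta$. Then $\det S=1$ and $S_{nn}^2=1/a_0$. Rescale with this $S$, with $a=1/S_{nn}$, and with $l$ the affine part of $\eta q$. By (5.1) the normalizations at $0$ persist, and

$$\|\tilde u-Q\|_{B_1}\le(Cr+o(1))\eta,\qquad\|\tilde v-x_n\|_{B_1}\le(Cr+o(1))\delta,\qquad\tilde{\mathcal D}\le Cr^\alpha\delta^2.$$

Lemma 5.2 gives $|\nabla\tilde u|\le1+o(1)$. It remains to fix $r$ with $Cr^\alpha<2^{-8n}$. $\square$

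**Corollary 5.5.** *Suppose that every boundary point near $z_0$ is the center of an $\eta_0$-flat rescaling, with $T^{\pm1},h^{\pm1},b^{\pm1}$ uniformly bounded. Then for some $\beta>0$, $u\in C^{2,\beta}$ and $v\in C^{1,\beta}$ up to the boundary near $z_0$, and (1.1) holds there.*

*Proof.* Iterate Proposition 5.4 at each such point $z$, and let $r^\beta=1/2$. The products of the matrices $S$ and of the factors $a$ converge at rate $2^{-j}$. We obtain a uniformly convex quadratic polynomial $p_z$ and a number $a_z>0$ with

$$|u-p_z|\le C|x-z|^{2+\beta},\qquad|v-a_z(z-x)\cdot\nu(z)|\le C|x-z|^{1+\beta},$$

uniformly in $z$.

For an interior point $x$ with nearest boundary point $z$, apply (T1) and the linear interior estimates to these two differences on $B_{d(x)/2}(x)$. The usual patching of interior and boundary estimates gives the asserted regularity.

The quantity $U^{\nu\nu}v_\nu/\sigma$ at $z$ is invariant under rescaling, and it tends to $-1$ along the iteration. So it equals $-1$. $\square$

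## 6. The optimal exponent

**Proposition 6.1.** *Let $n\ge2$ and $0<\beta<\alpha$. Near a boundary point, suppose that $\partial\Omega\in C^{1,\beta}$, that $f,\sigma\in C^\alpha$ are positive, and that $A$ is bounded. Suppose that $u\in C^{2,\beta}$ and $v\in C^{1,\beta}$ solve (1.1) there. Then $u\in C^{2,\alpha}$ near this point if and only if $\partial\Omega\in C^{1,\alpha}$ near it. In that case $v\in C^{1,\alpha}$.*

*Proof.* Assume first that $\nu\in C^\alpha$. Work in a small ball $B$, put $F=(D^2u,\nabla v)$, and set

$$N_\varepsilon=\sup_{x\ne y\in\Omega\cap B}\operatorname{dist}(\{x,y\},\partial B)\,\frac{|F(x)-F(y)|}{|x-y|^\alpha+\varepsilon|x-y|^\beta}<\infty.$$

We must show that $N_\varepsilon$ stays bounded as $\varepsilon\to0$. If it does not, choose $\varepsilon_j\to0$ and points $x_j,y_j$ attaining half the supremum. Put $t_j=|x_j-y_j|$ and $m_j=|F(x_j)-F(y_j)|$. Since $F$ is bounded and uniformly continuous,

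$$t_j/\operatorname{dist}(x_j,\partial B)\to0,\qquad m_j\to0,\qquad t_j^\alpha/m_j\to0.$$

On bounded sets, the functions $(F(x_j+t_jx)-F(x_j))/m_j$ eventually have modulus of continuity $4(s^\alpha+s^\beta)$. They subconverge to a nonconstant pair $(D^2w,\nabla g)$ of sublinear growth, defined on $\mathbb R^n$ or on a half-space.

Because $t_j^\alpha/m_j\to0$, the source $A$ and the variations of $f,\sigma,\nu$ disappear in the limit. After an affine change of variables, $w$ and $g$ are harmonic. On $\mathbb R^n$ this contradicts Liouville's theorem, so we may assume the domain is $\{x_n>0\}$.

Since $\nabla v$ is parallel to $\nu$ on $\partial\Omega$, the tangential gradient of $g$ is constant on $\{x_n=0\}$. Reflection and Liouville's theorem show that $\nabla g$ is constant. The last condition in (1.1) then linearizes to $\Delta_{x'}w=\text{const}$ on $\{x_n=0\}$.

So the sublinear harmonic function $w_{nn}$ has constant boundary values, and it is therefore constant. Thus $w=cx_n^2+x_nw_1(x')+w_0(x')$, where $w_0$ and $w_1$ have constant Laplacians. Liouville's theorem and the growth bound show that $D^2w$ is constant. This is a contradiction.

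Conversely, assume $D^2u\in C^\alpha$ and repeat the argument with $F=\nabla v$. Write the boundary condition as $U\nabla v\cdot\nabla v=\sigma|\nabla v|$. It linearizes to $e\cdot\nabla g=\text{const}$, where $e=2U\nabla v-\sigma\nabla v/|\nabla v|$ is evaluated at the limit point. This vector is transversal to the boundary, because $e\cdot\nabla v=\sigma|\nabla v|\ne0$.

By reflection, $e\cdot\nabla g$ is constant throughout the half-space. So $\nabla g$ is invariant along $e$ and extends to an entire sublinear solution, which must be constant. This is again a contradiction. Hence $\nu=-\nabla v/|\nabla v|\in C^\alpha$. $\square$

This completes the proof of Theorem A.

## 7. Almost every boundary point is flat

Locally, $\partial\Omega$ is the graph of a convex function $\gamma$. Since $u$ is Lipschitz, $u(x',\gamma(x'))+K\gamma(x')$ is convex for large $K$. By Alexandrov's theorem, both $\partial\Omega$ and $u|_{\partial\Omega}$ have second order expansions at almost every boundary point.

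Place such a point at the origin, with $\Omega\subset\{x_n>0\}$. Subtract the supporting plane at $0$ with the largest $x_n$-slope. Then $u\ge0=u(0)$, no $\varepsilon x_n$ with $\varepsilon>0$ supports $u$, and

$$\gamma(x')=\tfrac12\Gamma x'\cdot x'+o(|x'|^2),\qquad u(x',\gamma(x'))=\tfrac12Px'\cdot x'+o(|x'|^2),$$

with $\Gamma,P\ge0$.

**Lemma 7.1.** *At almost every boundary point, $P>0$.*

*Proof.* By (T1) and Lemma 4.1, $A(\Omega\setminus R)=0$. So the masses of $\sigma-\sigma^{\chi_i}\ge0$ tend to zero. At almost every point, some $\sigma^\chi$ with $\chi=\chi_i$ therefore has positive density. We assume this at $0$.

Let $K=\operatorname{Lip}u$. For small $h$ put

$$w=\sup\{l\text{ affine}:\ l\le u\text{ in }\Omega,\ |\nabla l|\le K,\ l(0)\le-h\}.$$

Each admissible $l$ satisfies $l(x',0)\le C|x'|^2$ near $0$. Hence

$$l(x',\gamma(x'))\le\tfrac12l(0)+\tfrac12l(2x',0)+K\gamma(x')\le-h/2+C|x'|^2.$$

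So $u-w\ge h/4$ on $\partial\Omega\cap B_{c\sqrt h}$.

The set $\{w<u\}\cap R$ is contained in $E=\{x\in R:x\cdot\nabla u-u<h\}$. By strict convexity, $E$ misses any given compact subset of $R$ when $h$ is small. Thus (2.2) and (4.2) give

$$c\,h^{(n+1)/2}\le\int_Ex_nf\,dx.\tag{7.1}$$

For $0<\varepsilon\le K$, let $E^\varepsilon=E\cap\{u_n\ge-\varepsilon\}$. The Legendre transform $u^*(p)=\sup_\Omega(p\cdot x-u)$ is nonnegative and nondecreasing in $p_n$. Change variables by $p=\nabla u(x)$ and integrate in $p_n$. This gives

$$\int_{E^\varepsilon}x_nf\,dx=\int_{\nabla u(E^\varepsilon)}\partial_nu^*\,dp\le h\,|\Pi_\varepsilon|,\qquad\Pi_\varepsilon:=\{p':u^*(p',-\varepsilon)<h\}.$$

Every $p'\in\Pi_\varepsilon$ satisfies

$$p'\cdot x'\le h+\tfrac12(P+\varepsilon\Gamma)x'\cdot x'+o(|x'|^2).$$

So the sets $h^{-1/2}\Pi_\varepsilon$ are bounded, and their limit points as $h\to0$ lie in $(P+\varepsilon\Gamma)^{1/2}\overline{B'_{\sqrt2}}$. Therefore

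$$\limsup_{h\to0}h^{-(n+1)/2}\int_{E^\varepsilon}x_nf\le C_n\det(P+\varepsilon\Gamma)^{1/2}.\tag{7.2}$$

Since $E^K=E$, (7.1) and (7.2) give $P+K\Gamma>0$. Hence $u+2Kx_n\ge c|x|^2$ near $0$, and then in all of $\Omega$ by convexity.

For $x\in E\setminus E^\varepsilon$ we have $\nabla_{x'}u\in\Pi_K$ and $u\le x\cdot\nabla u$. Consequently

$$c_\varepsilon|x|^2\le u+\varepsilon x_n\le C\sqrt h\,|x|.$$

Thus $|x|\le C_\varepsilon\sqrt h$ and $x_n\le C_\varepsilon h$. So $E\setminus E^\varepsilon$ contributes only $O(h^{(n+3)/2})$ to (7.1).

It follows that $\det(P+\varepsilon\Gamma)\ge c$, with $c>0$ independent of $\varepsilon$. Let $\varepsilon\to0$. $\square$

### Proof of Theorem B

Fix a point with $P>0$. After a rescaling, we may assume $P=I$ and $f(0)=\sigma(0)=1$.

**Step 1: blow-up of $u$.** The function $u$ has no zero $y\ne0$ in $\overline\Omega$. Indeed, it would vanish on $[0,y]$. If $y_n=0$, this contradicts $P>0$. If $y_n>0$, convexity gives $|\{u<h\}|\ge ch^{(n-1)/2}$, which contradicts (T2).

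Hence $\mu|x|^2\le u\le|x|^2/\mu$ on $\partial\Omega$ for some $\mu>0$, and (T4) applies. Consider the configurations

$$u^h(x)=h^{-1}u(\sqrt h\,S_hx),\qquad v^h(x)=h^{-1/2}v(\sqrt h\,S_hx).$$

We have $|S_h|\le C|\log h|$. By (5.1), the quantity $\mathcal D$, taken on any fixed ball, tends to zero. The boundary values of $u^h$ tend locally uniformly to $|x'|^2/2$.

By (T4), the functions $u^h$ are locally bounded and grow superlinearly, uniformly as $h\to0$. They subconverge to a solution $w$ of $\det D^2w=1$ in $\{x_n>0\}$.

The convergence is locally uniform up to the boundary, and $w(x',0)=|x'|^2/2$. The upper bound needed for this follows from convexity along vertical segments. For the lower bound, let $l(x')$ be tangent to $|x'|^2/2$. Alexandrov's estimate on the bounded set $\{u^h<l-\varepsilon\}$ gives $u^h\ge l-\varepsilon-Cx_n^{1/n}$.

The limit $w$ inherits the shape of sections in (T4) at every height $H>0$, with some shears $\hat S_H$. Apply the second part of (T4) to $H^{-1}w(\sqrt H\hat S_Hx)$ on its section of height one. The constants are independent of $H$.

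If $p$ is the quadratic Taylor polynomial of $w$ at $0$, it follows that the forms $p\circ\hat S_H$ are uniformly bounded. Hence so are the shears $\hat S_H$. Scaling back gives $|w-p|\le CH^{-1/4}|x|^{5/2}$ for $|x|\le c\sqrt H$. Letting $H\to\infty$ shows that $w=p$, which is $Q$ composed with a bounded shear.

We may therefore modify the $S_h$ by bounded shears so that $u^h\to Q$ locally uniformly, up to the boundary, as $h\to0$. It then follows that $S_h^{-1}S_{h/100}\to I$.

**Step 2: blow-up of $v$.** Before blowing up, consider

$$\Phi_k=u_k+M'x_n-\mu|x'|^2-Mx_n^2.$$

For large $M$, the arithmetic–geometric mean inequality gives $\mathcal L_k\Phi_k\le-1$. For still larger $M'$, we have $\Phi_k\ge-o(1)$ on $\partial\Omega_k$. So the potential of the bounded part of $A_k$ is at most $C\Phi_k+o(1)$. By Lemma 4.1, the atoms contribute at most $Cd_k$ near the boundary. Thus, near $0$,

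$$v_k\le C(u+x_n)+o(1)\qquad\text{as }k\to\infty.$$

After rescaling, this bound becomes $C(x_n+\sqrt h\,u^h)+o(1)$. Apply Lemma 5.1(b) on every ball, and then Liouville's theorem. Every subsequential limit of $v^h$ has the form $ax_n$.

To identify $a$, use (5.3) with a smooth $\xi$ satisfying $\|\xi\|_{C^2}\le c_0$. The function $Q+\xi$ is uniformly convex. By uniform convergence and interior $C^2$ convergence, for each $s>0$ we have $\varphi_k=\xi$ on $\{x_n>s\}$ when $h$ is small and $k$ is large. The layer $\{x_n\le s\}$ contributes at least $-Cs$ to $\int v_k\mathcal L_k\varphi_k$. Hence

$$\int\xi(x',0)\,dx'\ge a\int_{\{x_n>0\}}x_n\Delta\xi\,dx=a\int\xi(x',0)\,dx'.$$

Replacing $\xi$ by $-\xi$ gives $a=1$. Thus $\|v^h-x_n\|_{B_2}\to0$.

**Step 3: the gradient.** Let $K(h)<\infty$ be the Lipschitz constant of $u^h$ in $B_1$. Lemma 5.2 and the convergence $S_h^{-1}S_{h/100}\to I$ give

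$$\sup_{B_2}|\nabla u^{h/100}-x|\le o(1)\,(1+K(h)),$$

where the supremum is taken within the rescaled domain. Along $h=100^{-j}$, this recursion shows first that $K(h)$ is bounded. It then shows that $\sup_{B_2}|\nabla u^h-x|\to0$.

**Step 4: conclusion.** Take $h=100^{-j}$ small, and recenter at any boundary point in $B_{1/10}$. Use a rotation close to the identity, subtract the tangent plane of $Q$, and use factors close to $1$ to normalize $f$ and $\sigma$. By Steps 1–3, each resulting configuration is $\eta_0$-flat.

Corollary 5.5 and Proposition 6.1 now give $u\in C^{2,\alpha}$ and $v\in C^{1,\alpha}$ in a relative neighborhood of our point, and (1.1) holds there.

Let $\Sigma$ be the complement in $\overline\Omega$ of the union of $R$ and all these neighborhoods. It is compact. It is $\mathcal H^{n-1}$-null by (T1) and Lemma 7.1, and it contains no atom of $A$ by Lemma 4.1. The Lipschitz bound is Corollary 4.3.

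For smooth data we bootstrap as in [LS]. Suppose $u\in C^{m,\alpha}$ near a point of $\partial\Omega\setminus\Sigma$, with $m\ge2$. Then $v\in C^{m,\alpha}$ there. The trace $\phi=u|_{\partial\Omega}$ solves the uniformly elliptic equation

$$\det(\nabla^2_{\partial\Omega}\phi+u_\nu\,\mathrm{II})=\sigma/|v_\nu|,$$

where $\mathrm{II}$ is the second fundamental form and $u_\nu,v_\nu\in C^{m-1,\alpha}$. So $\phi\in C^{m+1,\alpha}$, and then $u\in C^{m+1,\alpha}$. Induction, together with interior regularity on $R$, gives $u\in C^\infty(\overline\Omega\setminus\Sigma)$. $\square$
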